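\documentclass[]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{tikz}
\usepackage{enumitem}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\erz}[1]{\langle {#1} \rangle}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Cay}{\operatorname{Cay}}
\setlist[enumerate,1]{label = (\alph*), ref = (\alph*)}

\begin{document}

\begin{center}
\Large{\textbf{$F$-inverse covers over $p$-groups}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\normalsize

\medskip\noindent
\textbf{Abstract:}
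We prove that a finite inverse monoid with a finite $E$-unitary cover over a $p$-group, or over a soluble group, has a finite $F$-inverse cover over a group of the same kind.

\section*{Introduction}

An inverse monoid $T$ has a least congruence $\sigma$ whose quotient is a group. It is called $E$-unitary if the $\sigma$-class of $1$ consists of idempotents, and $F$-inverse if every $\sigma$-class has a greatest element in the natural order. The second condition is stronger than the first. A cover of an inverse monoid $M$ is an inverse monoid $T$ with a homomorphism onto $M$ that is injective on idempotents, and we say that it is a cover over the group $T/\sigma$.

Every finite inverse monoid has a finite $E$-unitary cover, see \cite{Lawson}. In 1991 Henckell and Rhodes \cite{HR} asked whether it also has a finite $F$-inverse cover. Auinger and Szendrei \cite{AS} began the study of this question for prescribed varieties of groups and translated it into a condition on finite graphs. Abelian groups satisfy their condition only for special graphs, and these were described by Szak\'acs \cite{Sz}. The unrestricted question was finally answered in the affirmative by Auinger, Bitterlich and Otto \cite{ABO}, building on work of Otto \cite{Otto} and on Bitterlich's dissertation. The heart of their proof is a long construction of a finite group that reflects the connectivity of a given graph. This construction does not restrict the composition factors of the group.

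This leaves the following problem. Suppose that $M$ has an $E$-unitary cover over a finite $p$-group, or over a finite soluble group. Can an $F$-inverse cover be found within the same class? To our knowledge this was open for every non-trivial extension-closed class other than the class of all finite groups. We solve it for all of them.

Our construction bears some resemblance to the way in which Toborg, Waldecker and Tietze \cite{TWT} find prescribed sublattices in subgroup lattices. They place subgroups in a semidirect product, some inside a complement and others twisted by elements of the normal subgroup, and they read off the intersections from the components in that normal subgroup (Lemma 1.4 of \cite{TWT}). They also use that their subdirectly irreducible lattice must be visible in a single factor of a direct product (Lemmas 3.3 and 3.4 of \cite{TWT}). The lattice that we need is the lattice of all sets of edges of a graph. It has one subdirectly irreducible factor for each edge, and we provide one semidirect product for each edge $f$. In it, all other edges lie in a complement, and only $f$ is twisted.

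\smallskip
In this way we define, for every finite set $\Sigma$, a finite $p$-group $G_\Sigma$ as a subgroup of $\prod_{f\in\Sigma}C_p\wr G_{\Sigma\setminus\{f\}}$. We show that it has the properties of the group constructed in \cite{ABO}, and that it has them for all graphs with edge set $\Sigma$ at once. The passage from such a group to an $F$-inverse cover is taken from \cite{ABO}; we include it with proofs. Along the way we find finite $p$-quotients of free groups that preserve given intersections of subgroups. Our main goal is the following result.

\begin{mainthm}
Let $p$ be a prime and let $\FX$ be a class of finite groups that contains every finite group $H$ with a normal $p$-subgroup $P$ such that $H/P\in\FX$. Then a finite inverse monoid has a finite $F$-inverse cover over a group in $\FX$ if and only if it has a finite $E$-unitary cover over a group in $\FX$.
\end{mainthm}

The theorem applies to $p$-groups, to soluble groups, to groups of odd order and to every other extension-closed class that contains a group of prime order. In Section 5 we show that its conclusion is false for nilpotent groups and for soluble groups of bounded derived length.

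\section{Notation and preliminary results}

We fix a prime $p$. The subgroup lattice of a group $G$ is denoted by $L(G)$. For the basic facts about inverse monoids we refer to \cite{Lawson}.

A \textbf{word} over a set $\Sigma$ is a finite, possibly empty, string of symbols $e$ and $e^{-1}$ with $e\in\Sigma$. Its \textbf{support} $\supp(w)$ is the set of all $e$ such that $e$ or $e^{-1}$ occurs in $w$. If $J$ is a set, then $w|_J$ is the word that remains when all letters outside $J$ are deleted from $w$.

A \textbf{graph} consists of a set of vertices and a set of edges, and each edge has a tail and a head. Loops and multiple edges are allowed. We think of an edge $e$ as leading from its tail to its head and of $e^{-1}$ as leading back. A \textbf{path} from $x$ to $y$ is a word over the edge set whose letters fit together and lead from $x$ to $y$. The empty word is a path from each vertex to itself.

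For a finite group $K$ we set $W(K):=\Fp[K]\rtimes K\cong C_p\wr K$, with multiplication
$$(v,k)(v',k')=(v+kv',kk').$$
We refer to $\{(0,k)\mid k\in K\}$ as \textbf{the complement} in $W(K)$.

Part (a) of our first lemma is the familiar formula behind the Magnus embedding and Fox derivatives \cite{Fox}. The counting argument modulo $p$ in Part (b) is of the kind that is used for elementary abelian extensions in \cite{AW} and \cite{ASt}.

\begin{lemma}\label{lem:complement}
Let $K$ be a finite group, let $\Sigma$ be a set and $f\in\Sigma$, and let $k_e\in K$ for all $e\in\Sigma\setminus\{f\}$. For a word $w$ over $\Sigma$, let $\kappa(w)\in K$ be its value under the assignment $e\mapsto k_e$, $f\mapsto 1$. Let $\omega(w)\in W(K)$ be its value under the assignment
$$e\mapsto(0,k_e)\quad(e\neq f),\qquad f\mapsto(1,1).$$
\begin{enumerate}
\item We have $\omega(w)=(\partial w,\kappa(w))$, where $\partial w=\sum\varepsilon\,\kappa(w_1)\in\Fp[K]$ and the sum runs over all factorisations $w=w_1f^{\varepsilon}w_2$ with $\varepsilon\in\{1,-1\}$.
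\item Let $X$ be a graph whose edges belong to $\Sigma$, and let $\alpha$ be a path from $x$ to $y$ in $X$ such that $\omega(\alpha)$ lies in the complement. Then $X$ contains a path $\gamma$ from $x$ to $y$ such that $f\notin\supp(\gamma)$ and $\kappa(\gamma)=\kappa(\alpha)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $(1,1)^{-1}=(-1,1)$, Part (a) follows by induction on the length of $w$.

In (b) we may suppose that $f$ is an edge of $X$, say with tail $s$ and head $t$. Let $C$ be the set of all pairs $(z,\kappa(\gamma))$, where $z$ is a vertex and $\gamma$ is a path from $x$ to $z$ with $f\notin\supp(\gamma)$. Let $\chi$ be the characteristic function of $C$, with values in $\Fp$. We define a linear map $\varphi\colon\Fp[K]\to\Fp$ by
$$\varphi(k):=\chi(t,k)-\chi(s,k)\quad\text{for all }k\in K.$$

For every prefix $\alpha_1$ of $\alpha$, with end vertex $z$, we consider the number $\chi(z,\kappa(\alpha_1))$. It is $1$ for the empty prefix. It does not change when we append a letter $e^{\pm1}$ with $e\neq f$, because $C$ is closed under such a step and under its reverse. When we append $f^\varepsilon$, the value of $\kappa$ stays the same, and the number changes by $\varepsilon\,\varphi(\kappa(\alpha_1))$. We add up these changes and obtain from (a) that
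$$\chi(y,\kappa(\alpha))=1+\varphi(\partial\alpha).$$
By hypothesis $\partial\alpha=0$, and therefore $(y,\kappa(\alpha))\in C$.
\end{proof}

In an inverse monoid, the \textbf{natural order} is defined by $m\le n$ if and only if $m=mm^{-1}n$. This is equivalent to $m=\eta n$ for some idempotent $\eta$. Comparable elements are $\sigma$-related.

A group or inverse monoid $M$ is \textbf{$A$-generated} if it comes with a map $A\to M$ whose image generates $M$. Then $[w]_M$ denotes the value in $M$ of a word $w$ over $A$. We call an $A$-generated inverse monoid $M$ and an $A$-generated group $Q$ \textbf{compatible} if $[w]_M$ is idempotent whenever $[w]_Q=1$.

\begin{lemma}\label{lem:compatible}
\begin{enumerate}
\item Every $F$-inverse monoid is $E$-unitary.
\item If $M$ has a finite $E$-unitary cover over $Q$, then there is a finite set $A$ such that $M$ and $Q$ are $A$-generated and compatible.
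\end{enumerate}
\end{lemma}

\begin{proof}
The element $1$ is maximal in the natural order. In an $F$-inverse monoid it is therefore the greatest element of its $\sigma$-class, and all elements below $1$ are idempotent. This gives (a).

For (b) let $T$ be the cover. We take $A:=T$, together with the given maps onto $M$ and onto $Q=T/\sigma$. If $[w]_Q=1$, then $[w]_T$ is idempotent, and so is its image $[w]_M$.
\end{proof}

The \textbf{Cayley graph} $\Cay(Q)$ of an $A$-generated group $Q$ has vertex set $Q$ and edge set $Q\times A$, where $(q,a)$ leads from $q$ to $q[a]_Q$ and carries the label $a$. For a word $w$ over $A$, we let $\pi(w)$ be the path that starts at $1$ and has label $w$. It ends at $[w]_Q$, and every path that starts at $1$ has this form. We set $\erz{w}:=\supp(\pi(w))$.

The next lemma is due to Margolis and Meakin \cite{MM}, see also Section 2 of \cite{ABO}.

\begin{lemma}\label{lem:MM}
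Suppose that $M$ and $Q$ are $A$-generated and compatible. If $u$ and $v$ are words over $A$ such that $[u]_Q=[v]_Q$ and $\erz{u}\subseteq\erz{v}$, then $[v]_M\le[u]_M$.
\end{lemma}

\begin{proof}
We write $\bar w$ for $[w]_M$ and set $\eta:=\bar v\bar v^{-1}$. If $v_1z$ is a prefix of $v$, then $\eta\le\bar v_1\bar z\bar z^{-1}\bar v_1^{-1}$. Since idempotents commute, it follows that
$$\eta\bar v_1=\eta\bar v_1\bar z\bar z^{-1}\bar v_1^{-1}\bar v_1=\eta\bar v_1\bar z\bar z^{-1}.\eqno(\ast)$$
If in addition $[z]_Q=1$, then $\bar z$ is idempotent and $(\ast)$ says that $\eta\bar v_1=\eta\bar v_1\bar z$. Thus, for each vertex $q$ on $\pi(v)$, we may define $m_q:=\eta\bar v_1$, where $v_1$ is any prefix of $v$ with $[v_1]_Q=q$.

Suppose that a letter $b$ of $v$ leads from $q$ to $q'$. Then $m_q\bar b=m_{q'}$ by definition, and $m_{q'}\bar b^{-1}=m_q$ by $(\ast)$. Every step of $\pi(u)$ is a step of $\pi(v)$ or the reverse of one. We start at $m_1=\eta$ and follow $\pi(u)$, and this gives that $\eta\bar u=m_{[u]_Q}=\eta\bar v=\bar v$.
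\end{proof}

\section{The groups $G_\Sigma$}

\begin{definition}\label{defi:G}
For every finite set $\Sigma$ we define a $\Sigma$-generated group $G_\Sigma$ by recursion. First $G_\varnothing:=1$.

Let $\Sigma\neq\varnothing$. For each $f\in\Sigma$ we let $\omega_f$ be the map $\omega$ from Lemma \ref{lem:complement}, where $K=G_{\Sigma\setminus\{f\}}$ and $k_e$ is the generator of $K$ that belongs to $e$. Then
$$G_\Sigma:=\big\langle\,(\omega_f(e))_{f\in\Sigma}\;\big|\;e\in\Sigma\,\big\rangle\ \le\ \prod_{f\in\Sigma}W(G_{\Sigma\setminus\{f\}}),$$
with the indicated generators.
\end{definition}

If $w$ is a word over any set, then we write $[w]_\Sigma$ for the value of $w|_\Sigma$ in $G_\Sigma$. For $f\in\Sigma$ we set
$$\partial^\Sigma_fw:=\sum_{w=w_1f^\varepsilon w_2}\varepsilon\,[w_1]_{\Sigma\setminus\{f\}}\ \in\ \Fp[G_{\Sigma\setminus\{f\}}].$$
By Lemma \ref{lem:complement}~(a), the $f$-component of $[w]_\Sigma$ is $(\partial^\Sigma_fw,[w]_{\Sigma\setminus\{f\}})$. This gives the following criterion, on which the rest of the section is based.

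\begin{lemma}\label{lem:criterion}
Two words $u$ and $v$ satisfy $[u]_\Sigma=[v]_\Sigma$ if and only if, for all $f\in\Sigma$,
$$[u]_{\Sigma\setminus\{f\}}=[v]_{\Sigma\setminus\{f\}}\quad\text{and}\quad\partial^\Sigma_fu=\partial^\Sigma_fv.$$
\end{lemma}

\begin{ex}\label{ex:D8}
If $|\Sigma|=1$, then $G_\Sigma\cong C_p$. Now let $p=2$ and $\Sigma=\{a,b\}$. Both factors in Definition \ref{defi:G} are dihedral of order $8$, and in both of them $a$ and $b$ are involutions whose product has order $4$. Hence $G_\Sigma\cong D_8$.
\end{ex}

Part (d) of the next lemma is the reason for the recursive definition. It says that a new generator does not enlarge the subgroup generated by the old ones.

\begin{lemma}\label{lem:basic}
Let $\Sigma$ be a finite set, let $J\subseteq\Sigma$ and let $u$ and $v$ be words over $\Sigma$.
\begin{enumerate}
\item $G_\Sigma$ is a finite $p$-group of derived length at most $|\Sigma|$.
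\item Every permutation of $\Sigma$ induces an automorphism of $G_\Sigma$.
\item If $[u]_\Sigma=[v]_\Sigma$, then $[u]_J=[v]_J$.
\item If $u$ and $v$ are words over $J$ and $[u]_J=[v]_J$, then $[u]_\Sigma=[v]_\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on $|\Sigma|$, and everything is clear if $\Sigma=\varnothing$.

If $K$ is a finite $p$-group, then so is $W(K)$, and its derived length exceeds that of $K$ by at most $1$. This gives (a). Definition \ref{defi:G} involves no choices, so every bijection $\Sigma\to\Sigma'$ induces an isomorphism $G_\Sigma\to G_{\Sigma'}$ that maps generators to the corresponding generators. This gives (b). For (c) we remove one letter at a time and apply Lemma \ref{lem:criterion}.

For (d) we may suppose, by induction, that $J=\Sigma\setminus\{e\}$ for some $e\in\Sigma$. We check the conditions of Lemma \ref{lem:criterion} for each $f\in\Sigma$. If $f=e$, then $[u]_J=[v]_J$ by hypothesis, and $\partial^\Sigma_eu=0=\partial^\Sigma_ev$ because $e$ occurs in neither word.

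Now let $f\neq e$, so that $f\in J$. We apply (d) to the sets $J\setminus\{f\}\subseteq\Sigma\setminus\{f\}$ and obtain a homomorphism
$$\iota\colon G_{J\setminus\{f\}}\to G_{\Sigma\setminus\{f\}}\quad\text{such that}\quad\iota([z]_{J\setminus\{f\}})=[z]_{\Sigma\setminus\{f\}}$$
for all words $z$ over $J$. We extend $\iota$ linearly to the group algebras. All prefixes of a word $w$ over $J$ are words over $J$, and therefore
$$[w]_{\Sigma\setminus\{f\}}=\iota([w]_{J\setminus\{f\}})\quad\text{and}\quad\partial^\Sigma_fw=\iota(\partial^J_fw).$$
By Lemma \ref{lem:criterion}, applied to $J$, the right-hand sides are the same for $w=u$ and for $w=v$. Hence so are the left-hand sides.
\end{proof}

For $J\subseteq\Sigma$ we let $G_\Sigma[J]$ be the subgroup that is generated by the elements $[e]_\Sigma$ with $e\in J$.

\begin{cor}\label{cor:boolean}
Let $\Sigma$ be a finite set.
\begin{enumerate}
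\item For all $J\subseteq\Sigma$, the rule $[w]_\Sigma\mapsto[w|_J]_\Sigma$ defines a retraction of $G_\Sigma$ onto $G_\Sigma[J]\cong G_J$.
\item The map $J\mapsto G_\Sigma[J]$ embeds the lattice of subsets of $\Sigma$ as a sublattice in $L(G_\Sigma)$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Lemma \ref{lem:basic}~(c) and (d).

The map in (b) clearly preserves suprema. Let $I,J\subseteq\Sigma$ and $g\in G_\Sigma[I]\cap G_\Sigma[J]$. We write $g=[u]_\Sigma$ with a word $u$ over $I$. The retraction onto $G_\Sigma[J]$ fixes $g$, whence $g=[u|_J]_\Sigma\in G_\Sigma[I\cap J]$. Thus infima are preserved as well. Finally $\partial^\Sigma_ff=1$, whereas $\partial^\Sigma_fw=0$ if $f\notin\supp(w)$. This shows that $[f]_\Sigma\notin G_\Sigma[\Sigma\setminus\{f\}]$, and so the map is injective.
\end{proof}

In particular, for every $g\in G_\Sigma$ there is a smallest set $J\subseteq\Sigma$ such that $g\in G_\Sigma[J]$. Following \cite{ABO} we call it the \textbf{content} of $g$ and denote it by $\mathrm{C}(g)$.

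\section{Paths}

Corollary \ref{cor:boolean} allows us to delete from a word all letters outside its content. If the word is a path, then what remains need not be a path. The next theorem says that we can always find a replacement that is one.

\begin{thm}\label{thm:path}
Let $\Sigma$ be a finite set and let $X$ be any graph with edge set $\Sigma$. If $\alpha$ is a path from $x$ to $y$ in $X$, then there is a path $\gamma$ from $x$ to $y$ in $X$ such that
$$[\gamma]_\Sigma=[\alpha]_\Sigma\quad\text{and}\quad\supp(\gamma)=\mathrm{C}([\alpha]_\Sigma).$$
\end{thm}

\begin{proof}
Let $g:=[\alpha]_\Sigma$ and let $w$ be a word over $\mathrm{C}(g)$ with value $g$. Among all paths from $x$ to $y$ with value $g$, we choose $\gamma$ such that $|\supp(\gamma)|$ is minimal. Then $\mathrm{C}(g)\subseteq\supp(\gamma)$.

Assume for a contradiction that there is some $f\in\supp(\gamma)\setminus\mathrm{C}(g)$, and set $J:=\Sigma\setminus\{f\}$. As $f$ does not occur in $w$, Lemma \ref{lem:criterion} gives that
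$$\partial^\Sigma_f\gamma=\partial^\Sigma_fw=0\quad\text{and}\quad[\gamma]_J=[w]_J.$$
In particular $\omega_f(\gamma)$ lies in the complement in $W(G_J)$. We apply Lemma \ref{lem:complement}~(b) to the subgraph of $X$ that has the same vertices and the edge set $\supp(\gamma)$. It provides a path $\gamma'$ from $x$ to $y$ such that
$$\supp(\gamma')\subseteq\supp(\gamma)\setminus\{f\}\quad\text{and}\quad[\gamma']_J=[\gamma]_J=[w]_J.$$
Both $\gamma'$ and $w$ are words over $J$, and therefore $[\gamma']_\Sigma=[w]_\Sigma=g$ by Lemma \ref{lem:basic}~(d). This contradicts the choice of $\gamma$.
\end{proof}

\begin{ex}
Let $X$ be the graph below and let $\alpha:=aba^{-1}$.

\begin{center}
\begin{tikzpicture}
\coordinate[label=left:{$x$}] (x) at (0,0);
\coordinate[label=below:{$y$}] (y) at (2.5,0);
\fill (x) circle (2pt);
\fill (y) circle (2pt);
\draw[thick,->,shorten >=3pt] (x) -- node[above] {$a$} (y);
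\draw[thick,->,shorten >=3pt] (y) .. controls (3.9,1) and (3.9,-1) .. node[right] {$b$} (y);
\end{tikzpicture}
\end{center}

\noindent
In $C_p\times C_p$, with basis $a,b$, the value of $\alpha$ has content $\{b\}$, but no path that starts at $x$ has this support. In $G_{\{a,b\}}$ we have $\partial^{\{a,b\}}_a\alpha=1-[b]_{\{b\}}\neq0$, and so the edge $a$ stays in the content.
\end{ex}

\begin{rem}
Lemma \ref{lem:basic}~(b), Corollary \ref{cor:boolean}~(a) and Theorem \ref{thm:path} give the three properties of the group that is constructed in \cite{ABO}: symmetries of the graph induce automorphisms, relations are preserved by the deletion of generators, and the content of a path carries an equivalent path. In addition $G_\Sigma$ is a $p$-group, and it depends only on $p$ and $|\Sigma|$. We make no claim about the absence of longer coset cycles, which is the subject of \cite{Otto}.
\end{rem}

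\section{Extensions by $p$-groups}

We now apply Theorem \ref{thm:path} to Cayley graphs. The definition of $H$ in the following proof is the one from Section 2 of \cite{ABO}.

\begin{thm}\label{thm:extension}
Let $A$ be a finite set and let $Q$ be a finite $A$-generated group. Then there is a finite $A$-generated group $H$ with the following properties:
\begin{enumerate}
\item The rule $[w]_H\mapsto[w]_Q$ defines a homomorphism from $H$ onto $Q$, and its kernel is a $p$-group of derived length at most $|Q|\cdot|A|$.
\item For every $h\in H$ there is a word $w_h$ over $A$ such that $[w_h]_H=h$ and such that $\erz{w_h}\subseteq\erz{v}$ for all words $v$ with $[v]_H=h$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\Sigma:=Q\times A$ be the edge set of $\Cay(Q)$. The group $Q$ permutes $\Sigma$ by left multiplication, and so it acts on $G_\Sigma$ by Lemma \ref{lem:basic}~(b). We define
$$H:=\big\langle\,([(1,a)]_\Sigma,[a]_Q)\;\big|\;a\in A\,\big\rangle\le G_\Sigma\rtimes Q.$$
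For words $u$ and $v$, the path $\pi(uv)$ consists of $\pi(u)$, followed by the translate of $\pi(v)$ under $[u]_Q$. By induction on the length it follows that
$$[w]_H=([\pi(w)]_\Sigma,[w]_Q)$$
for all words $w$ over $A$. Now (a) is a consequence of Lemma \ref{lem:basic}~(a).

For (b) let $h=(g,q)\in H$. Then $g$ is the value of a path from $1$ to $q$ in $\Cay(Q)$. By Theorem \ref{thm:path} it is also the value of a path $\gamma$ from $1$ to $q$ with support $\mathrm{C}(g)$. Let $w_h$ be the label of $\gamma$. Then $\gamma=\pi(w_h)$ and $[w_h]_H=h$. If $[v]_H=h$, then $[\pi(v)]_\Sigma=g$ and hence $\erz{w_h}=\mathrm{C}(g)\subseteq\erz{v}$.
\end{proof}

Before we return to inverse monoids, we note a consequence for subgroup lattices. Let $F$ be the free group on a finite set $A$. A subgroup $U\le F$ is \textbf{closed in the pro-$p$ topology} if it is the intersection of the subgroups $UN$, where $N$ runs through the normal subgroups of $F$ of $p$-power index.

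\begin{cor}\label{cor:free}
Let $U_1,\dots,U_n$ be distinct finitely generated subgroups of $F$ that are closed in the pro-$p$ topology. Then there is a homomorphism $\varphi$ from $F$ onto a finite $p$-group $H$ such that the subgroups $\varphi(U_i)$ are distinct and
$$\varphi(U_i)\cap\varphi(U_j)=\varphi(U_i\cap U_j)\quad\text{for all }i,j.$$
In particular, if $\{U_1,\dots,U_n\}$ is a sublattice of $L(F)$, then $\varphi$ maps it isomorphically onto a sublattice of $L(H)$.
\end{cor}

\begin{proof}
The coset graph of a subgroup $U\le F$ has the right cosets of $U$ as vertices, and for each $a\in A$ it has an edge with label $a$ from $Ug$ to $Uga$. For each $i$ we choose finitely many words that generate $U_i$. They label closed paths at the vertex $U_i$ in the coset graph of $U_i$, and we let $\Gamma_i$ be the finite graph formed by this vertex and these paths (compare \cite{Stallings}). Then every element of $U_i$ is represented by the label of a closed path at $U_i$ in $\Gamma_i$, and every such label represents an element of $U_i$.

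Since the subgroups $U_i$ are closed, we find a normal subgroup $N$ of $F$ of $p$-power index such that the subgroups $U_iN$ are distinct and such that, for each $i$, distinct vertices of $\Gamma_i$ lie in distinct right cosets of $U_iN$. Then $\Gamma_i$ embeds in the coset graph of $U_iN$. We apply Theorem \ref{thm:extension} to $Q:=F/N$ and let $\varphi\colon F\to H$ be the natural map. Then $H$ is a $p$-group, and the subgroups $\varphi(U_i)$ are distinct because their images in $Q$ are.

We claim that $w_h$ represents an element of $U_i$ whenever $h\in\varphi(U_i)$. Let $v$ be the label of a closed path at $U_i$ in $\Gamma_i$ such that $[v]_H=h$. The natural map from $\Cay(Q)$ to the coset graph of $U_iN$ sends $\pi(v)$ to a closed path in the embedded copy of $\Gamma_i$. Since $\erz{w_h}\subseteq\erz{v}$ and $[w_h]_Q=[v]_Q$, it does the same to $\pi(w_h)$. Hence $w_h$ labels a closed path at $U_i$ in $\Gamma_i$, and the claim follows.

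If $h\in\varphi(U_i)\cap\varphi(U_j)$, then we conclude that $w_h$ represents an element of $U_i\cap U_j$, and so $h\in\varphi(U_i\cap U_j)$. The reverse inclusion is clear. The last statement follows because every homomorphism preserves suprema of subgroups.
\end{proof}

\section{Classes that are too small}

In this section we show that the Main Theorem does not extend to two other natural classes of groups. The obstruction is a pair of commuting words in disjoint sets of letters. Similar arguments appear in the study of free profinite groups in \cite{AW}.

For a finite $A$-generated group $Q$, the \textbf{Margolis--Meakin monoid} $M(Q)$ consists of all pairs $(\Gamma,q)$, where $q\in Q$ and $\Gamma$ is a connected subgraph of $\Cay(Q)$ that contains $1$ and $q$. The multiplication is $(\Gamma,q)(\Gamma',q')=(\Gamma\cup q\Gamma',qq')$. By \cite{MM} this is a finite $A$-generated $E$-unitary inverse monoid with $M(Q)/\sigma\cong Q$. The value of a word $w$ is $(\Gamma,[w]_Q)$, where $\Gamma$ is the subgraph traced out by $\pi(w)$. Moreover $(\Gamma,q)\le(\Gamma',q')$ if and only if $q=q'$ and $\Gamma'\subseteq\Gamma$.

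\begin{lemma}\label{lem:commute}
Let $A$ be the disjoint union of finite sets $A_1$ and $A_2$, and let $Q=Q_1\times Q_2$, where $Q_i$ is a finite $A_i$-generated group. Suppose that $T$ is an $F$-inverse cover of $M(Q)$ over a group $H$. We choose a pre-image in $T$ for each generator of $M(Q)$, and we use these to evaluate words in $T$ and in $H$.

If $u$ is a word over $A_1$ and $v$ is a word over $A_2$ such that $[u]_Q\neq1\neq[v]_Q$, then $[u]_H$ and $[v]_H$ do not commute.
\end{lemma}

\begin{proof}
Assume otherwise. Then $[uv]_T$ and $[vu]_T$ lie in the same $\sigma$-class and hence have a common upper bound. Let $(\Gamma,q)$ be its image in $M(Q)$. Then $q=[uv]_Q\neq1$, and all edges of $\Gamma$ belong to $\erz{uv}\cap\erz{vu}$.

The edges in $\erz{uv}$ with label in $A_1$ have their tails in $Q_1$, and those in $\erz{vu}$ have their tails in the coset $[v]_QQ_1\neq Q_1$. In the same way we see that $\erz{uv}$ and $\erz{vu}$ have no common edge with label in $A_2$. Thus $\Gamma$ has no edges. This is impossible, because $\Gamma$ is connected and contains $1$ and $q$.
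\end{proof}

\begin{cor}
\begin{enumerate}
\item There is a finite $E$-unitary inverse monoid $M$ with $M/\sigma\cong C_6$ that has no $F$-inverse cover over a finite nilpotent group.
\item For every $d\ge1$ there is a finite $E$-unitary inverse monoid $M$ such that $M/\sigma$ is a $p$-group of derived length $d$ and such that $M$ has no $F$-inverse cover over a soluble group of derived length at most $d$.
\end{enumerate}
\end{cor}

\begin{proof}
In both parts we take $M=M(Q)$ and use the notation of Lemma \ref{lem:commute}.

For (a) let $A_1=\{a\}$, $A_2=\{b\}$, $Q_1=C_2$ and $Q_2=C_3$. Assume that $H$ is finite and nilpotent. We choose an odd number $m$ such that $[a^m]_H$ is a $2$-element, and a number $n$ coprime to $3$ such that $[b^n]_H$ is a $3$-element. These two elements commute, contrary to Lemma \ref{lem:commute}.

For (b) let $Q_1$ and $Q_2$ be $p$-groups of derived length $d$. We choose $u$ and $v$ in the $(d-1)$-th derived subgroups of the free groups on $A_1$ and $A_2$, with non-trivial values in $Q$. If $H$ had derived length at most $d$, then $[u]_H$ and $[v]_H$ would commute, again contrary to Lemma \ref{lem:commute}.
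\end{proof}

\section{The main result}

\begin{thm}\label{thm:cover}
Let $A$ be a finite set. Suppose that the finite inverse monoid $M$ and the finite group $Q$ are $A$-generated and compatible. Then $M$ has a finite $A$-generated $F$-inverse cover over a group $H$ that has a normal $p$-subgroup $P$ with $H/P\cong Q$.
\end{thm}

\begin{proof}
We take $H$ from Theorem \ref{thm:extension} and set
$$T:=\{([w]_M,[w]_H)\mid w\text{ is a word over }A\}\subseteq M\times H.$$
This is a finite $A$-generated inverse monoid, and it projects onto $M$ and onto $H$. Every idempotent of $T$ has second component $1$. Hence the projection onto $M$ is injective on idempotents, and $T$ is a cover of $M$.

Let $h\in H$ and let $v$ be any word with $[v]_H=h$. Then $[v]_Q=[w_h]_Q$ and $\erz{w_h}\subseteq\erz{v}$ by Theorem \ref{thm:extension}, and Lemma \ref{lem:MM} gives that $[v]_M\le[w_h]_M$. Therefore $([w_h]_M,h)$ is the greatest element of the fibre of $T$ over $h$.

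Each fibre is a union of $\sigma$-classes, because $H$ is a group. It is in fact a single $\sigma$-class, because it has a greatest element. Consequently $T$ is $F$-inverse and $T/\sigma\cong H$.
\end{proof}

\begin{rem}
Let $M$ be generated by partial bijections of a finite set. If we extend them to permutations and let $Q$ be the group that these generate, then $M$ and $Q$ are compatible. By the Wagner--Preston Theorem every finite inverse monoid arises in this way. So Theorem \ref{thm:cover} contains the solution of the problem of Henckell and Rhodes, in the $A$-generated form given in \cite{ABO}.
\end{rem}

\begin{mainthm}
Let $p$ be a prime and let $\FX$ be a class of finite groups that contains every finite group $H$ with a normal $p$-subgroup $P$ such that $H/P\in\FX$. Then a finite inverse monoid has a finite $F$-inverse cover over a group in $\FX$ if and only if it has a finite $E$-unitary cover over a group in $\FX$.
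\end{mainthm}

\begin{proof}
Every $F$-inverse cover is $E$-unitary by Lemma \ref{lem:compatible}~(a).

For the other implication, let $M$ have a finite $E$-unitary cover over $Q\in\FX$. Then Lemma \ref{lem:compatible}~(b) allows us to apply Theorem \ref{thm:cover}, and the resulting group $H$ belongs to $\FX$ by hypothesis.
\end{proof}

\end{document}
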